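\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Tr}{Tr}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\E{\mathcal{E}}
\def\bR{\mathbf{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\title[Dissociation of hydrogen with Dirac exchange]{Dissociation of hydrogen in the Kohn-Sham model with Dirac exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the electrons are shared when a hydrogen molecule is pulled apart in the Kohn-Sham model with Dirac exchange, at the physical value of the exchange constant. We prove that $H_2$ splits into two neutral atoms, a fact which Behr and Graswald had observed numerically. The same is true for any number of hydrogen atoms, with or without spin polarization, and for unpolarized helium. For the ion $H_2^+$ we prove that each proton keeps exactly one half of the electron. The proofs are not perturbative and need no computer calculation.
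\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The breaking of a chemical bond is a standard test for the approximate models of Density Functional Theory. The oldest of these models is the one of Kohn and Sham \cite{ks65} with the exchange term of Dirac \cite{dir30}. For $M$ nuclei of charge $Z$ placed at $\bR=(R_1,\dots,R_M)$ its energy reads, in atomic units,
\be\label{KS}
E_\bR(\gamma)=\frac12\Tr(-\Delta\gamma)-\sum_{k=1}^M\int\frac{Z\rho_\gamma}{|x-R_k|}\,dx+D(\rho_\gamma)-E_{x}(\gamma)+\sum_{j<k}\frac{Z^2}{|R_j-R_k|}\,.
\ee
Here $\gamma$ is an operator on $L^2(\R^3;\CC^2)$ with $0\le\gamma\le1$ and finite kinetic energy, $\Tr\gamma$ is the number of electrons, and $\rho_\gamma$ is the density. We refer to \cite{ac09} for the existence theory. The two nonlinear terms are the following.
\begin{itemize}
\item The {\it Hartree term} is $D(\rho)=D(\rho,\rho)$, where
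$$D(f,g)=\frac12\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy.$$
\item The {\it exchange term} is either the local density approximation (LDA)
$$E_x(\gamma)=c_D\int\rho_\gamma^{4/3}\,dx,\qquad c_D=\frac34\Big(\frac3\pi\Big)^{1/3}=0.7385\ldots,$$
or its spin polarized version (LSDA)
$$E_x(\gamma)=c_S\int\big(\rho_+^{4/3}+\rho_-^{4/3}\big)\,dx,\qquad c_S=2^{1/3}c_D=0.9305\ldots,$$
where $\rho_\pm$ are the eigenvalues of the $2\times2$ spin density matrix. All that follows is unchanged if its diagonal entries are used instead.
\end{itemize}
We denote by $E_\bR(N)$ the infimum of \eqref{KS} under the constraint $\Tr\gamma=N$, and by $e(\alpha)$ the same infimum for a single nucleus and a real number $\alpha\ge0$ of electrons.

When the nuclei move away from each other, nothing in the model forces the fragments to carry an integer charge. For a neutral diatomic molecule in LDA, Behr and Graswald \cite{bg22} proved that
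\be\label{BG}
\lim_{|R_1-R_2|\to\infty}E_\bR(2Z)=\min_{0\le\alpha\le Z}\big\{e(\alpha)+e(2Z-\alpha)\big\},
\ee
and they examined whether the minimum is given by the neutral splitting $\alpha=Z$. This would be clear if the energy were convex. But the exchange contribution is concave, and the answer depends on its strength. For $H_2$ with the Dirac constant they found numerically that the neutral splitting is the optimal one. To our knowledge no proof of this was available.

Our purpose is to give one. For hydrogen, both in LDA and in LSDA, we show that there is $\mu<0$ such that
\be\label{support}
e(\alpha)\ge e(1)+\mu(\alpha-1)+\frac1{250}\big(\sqrt\alpha-1\big)^2\qquad\forall\alpha\ge0 .
\ee
Hence $\alpha=1$ is the only minimizer in \eqref{BG}. Since \eqref{support} provides a supporting line, it applies to any number $M$ of protons, and we obtain the convergence of the energy and of the density to those of $M$ neutral atoms (Theorem \ref{neutral}). Helium in LDA is covered by a rescaling.

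We then consider the ion $H_2^+$ in LSDA. In the exact theory the energy is affine between consecutive integers \cite{pplb82}, so that all the ways of sharing the electron are equivalent in the limit. Local functionals are known from computations to prefer fractional charges, and $H_2^+$ is the basic example of this {\it delocalization error} (see \cite{zy98,cmy08}). We prove that
$$e(\alpha)+e(1-\alpha)>2e(1/2)\qquad\forall\alpha\in[0,1]\setminus\{1/2\},$$
so that the limit consists of two copies of $H^{1/2+}$ (Theorem \ref{ion}).

Without exchange, uniqueness and symmetry follow from the convexity with respect to the density \cite{bbl81}. With exchange, the results of this kind that we know require a small parameter: see \cite{leb93} for the Thomas-Fermi-Dirac-von Weizs\"acker model and \cite{hhl22} for $H_2$, where symmetry breaking at large exchange is also proved. Two estimates allow us to reach the physical constants. The first one uses the Hartree energy of the {\it difference} of two densities to control the concavity of the exchange term. The second one says that a radial electron cloud screens the nucleus so well that a further electron gains little energy. Together with the virial identity, they reduce the problem to an inequality in which the unknown atomic state only enters through its energy.

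The paper is organized as follows. Section \ref{sprel} contains the estimates on the Coulomb and exchange terms. In Section \ref{sone} we reduce \eqref{KS} to a functional of one orbital and we localize it around the nuclei. Section \ref{sneutral} deals with neutral systems, and Section \ref{sion} with $H_2^+$ and with some questions that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results on the Coulomb and exchange terms}\label{sprel}

All functions are real, $H^1$ stands for $H^1(\R^3)$, and $\|\cdot\|$ is the $L^2$ norm. We set
$$U(u)=\int\frac{u^2}{|x|}\,dx,\qquad\phi_\zeta(x)=\Big(\frac{\zeta^3}{\pi}\Big)^{1/2}e^{-\zeta|x|}\quad(\zeta>0).$$
The two lowest eigenvalues of $-\frac12\Delta-\zeta/|x|$ are $-\zeta^2/2$, with eigenfunction $\phi_\zeta$, and $-\zeta^2/8$. Optimizing in $\zeta$ gives
\be\label{hyd}
U(u)\le\|u\|\,\|\nabla u\|\qquad\forall u\in H^1,
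\ee
and
\be\label{hydodd}
U(u)\le\tfrac12\|u\|\,\|\nabla u\|\qquad\hbox{if $u$ is odd with respect to a plane through the origin.}
\ee
We shall also use the convexity inequality $|\nabla\sqrt{u^2+v^2}|^2\le|\nabla u|^2+|\nabla v|^2$ (Theorem 7.8 of \cite{ll01}).

The first lemma is the screening estimate. Its proof is a version of the classical additivity of the Fisher information for independent variables (see \cite{sta59}), applied to the smaller of two radii.

\begin{lemm}\label{screen}
Let $u,v\in H^1$ be radial, with $\|u\|=\|v\|=1$. Then
$$U(u)+U(v)-2D(u^2,v^2)\le\sqrt{\|\nabla u\|^2+\|\nabla v\|^2}\,.$$
\end{lemm}

\begin{proof}
By density we may assume $u,v$ smooth with compact support. The functions $f(r)=\sqrt{4\pi}\,ru(r)$ and $g(s)=\sqrt{4\pi}\,sv(s)$ vanish at $0$, have norm $1$ in $L^2(0,\infty)$, and satisfy $\|f'\|=\|\nabla u\|$, $\|g'\|=\|\nabla v\|$. By Newton's theorem the left hand side equals
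$$\int_0^\infty\!\!\int_0^\infty\Big(\frac1r+\frac1s-\frac1{\max\{r,s\}}\Big)f(r)^2g(s)^2\,dr\,ds=\int_0^\infty\!\!\int_0^\infty\frac{f(r)^2g(s)^2}{\min\{r,s\}}\,dr\,ds.$$
We use the variables $m=\min\{r,s\}$ and $t=r-s$, for which the Jacobian is $1$, and we set $\psi_t(m)=f(m+t_+)\,g(m+t_-)$. Since $\psi_t(0)=0$, inequality \eqref{hyd} applied to $\psi_t(|x|)/|x|$ gives
$$\int_0^\infty\frac{\psi_t^2}{m}\,dm\le\|\psi_t\|\,\|\psi_t'\|.$$
We have $\int_\R\|\psi_t\|^2\,dt=1$ and, since $\int_0^\infty ff'\,dr=0$,
$$\int_\R\|\psi_t'\|^2\,dt=\int_0^\infty\!\!\int_0^\infty\big(f'(r)g(s)+f(r)g'(s)\big)^2\,dr\,ds=\|f'\|^2+\|g'\|^2.$$
The Cauchy-Schwarz inequality in $t$ concludes the proof.
\end{proof}

The next estimate adapts to differences the argument by which Lions \cite{lio87} bounds $\int|u|^3$ in terms of the kinetic and Hartree energies.

\begin{lemm}\label{absorb}
Let $u,\tilde u\in H^1$ be nonnegative and let $w=u-\tilde u$. For every $a,\beta>0$ we have
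$$\beta\int(u+\tilde u)^{2/3}w^2\,dx\le D(u^2-\tilde u^2)+a\|\nabla w\|^2+\frac{\beta^3}{54\pi a}\|w\|^2.$$
\end{lemm}

\begin{proof}
Let $\sigma=u^2-\tilde u^2=(u+\tilde u)w$ and $V=\sigma*|x|^{-1}$, so that $-\Delta V=4\pi\sigma$ and $\|\nabla V\|^2=8\pi D(\sigma)$. Expanding $\|\nabla(V-\lambda w)\|^2\ge0$ with $\lambda=\sqrt{8\pi a}$, we find
$$\lambda\int(u+\tilde u)w^2\,dx\le D(\sigma)+a\|\nabla w\|^2.$$
It remains to note that $\beta s^{2/3}\le\lambda s+\frac{4\beta^3}{27\lambda^2}$ for all $s\ge0$.
\end{proof}

The left hand side in Lemma \ref{absorb} will arise from the exchange term through the following elementary inequality.

\begin{lemm}\label{elem}
For all $x,y\ge0$ we have
$$x^{8/3}-y^{8/3}-\tfrac43y^{2/3}(x^2-y^2)+\tfrac23y^{2/3}(x-y)^2\le(x+y)^{2/3}(x-y)^2.$$
\end{lemm}

\begin{proof}
By continuity and homogeneity we may take $x>0$ and $y=1$. Taylor's formula gives $t^{2/3}=1+\frac23(t-1)+(t-1)^2\kappa(t)$ for $t>0$, where
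$$\kappa(t)=-\frac29\int_0^1(1-\tau)(1-\tau+\tau t)^{-4/3}\,d\tau$$
is increasing. Using this formula with $t=x$, the left hand side becomes
$$x^{8/3}-\tfrac23x^2-\tfrac43x+1=(x-1)^2\big[1+\tfrac23x+x^2\kappa(x)\big].$$
Using it with $t=1+x$, the right hand side becomes $(x-1)^2\big[1+\frac23x+x^2\kappa(1+x)\big]$.
\end{proof}

Finally we need an explicit Gagliardo-Nirenberg constant. We recall its derivation, which follows Nasibov \cite{nas90}.

\begin{lemm}\label{GN}
For every $u\in H^1$ we have
$$\int|u|^{8/3}\,dx\le K\|\nabla u\|\,\|u\|^{5/3},\qquad K=\frac{96}{125}(5\pi)^{-1/3}<0.307.$$
\end{lemm}

\begin{proof}
Let $\hat u(\xi)=\int e^{-2\pi ix\cdot\xi}u\,dx$. By homogeneity and scaling we may assume $\|u\|=1$ and $\|\nabla u\|=2\pi\sqrt{3/5}$, so that $\int(1+|\xi|^2)|\hat u|^2\,d\xi=8/5$. The sharp Hausdorff-Young inequality \cite{bec75} states that $\|u\|_{r'}\le(r^{1/r}/r'^{1/r'})^{3/2}\|\hat u\|_r$ for $1<r\le2$, where $r'$ is the conjugate exponent. We take $r=8/5$ and use H\"older's inequality together with $\int(1+|\xi|^2)^{-4}\,d\xi=\pi^2/8$. This gives
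\[\begin{split}
\int|u|^{8/3}\,dx&\le\Big(\frac85\Big)^{5/2}\Big(\frac38\Big)^{3/2}\Big(\int|\hat u|^{8/5}\,d\xi\Big)^{5/3}\\
&\le\Big(\frac85\Big)^{5/2}\Big(\frac38\Big)^{3/2}\Big(\frac85\Big)^{4/3}\Big(\frac{\pi^2}8\Big)^{1/3}=2\pi\sqrt{3/5}\;K,
\end{split}\]
as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to one orbital, basic identities and localization}\label{sone}

Given $c>0$, we set $X(u)=c\int|u|^{8/3}\,dx$ and
$$\E(u)=\frac12\|\nabla u\|^2-U(u)+D(u^2)-X(u),\qquad I(\alpha)=\inf\big\{\E(u)\ :\ u\in H^1,\ \|u\|^2=\alpha\big\}.$$
We denote by $\E_\bR$ the functional obtained by replacing $1/|x|$ with $\sum_k1/|x-R_k|$ in the term $U$. By \eqref{hyd} and Lemma \ref{GN},
\be\label{coerc}
\E_\bR(u)\ge\frac12\|\nabla u\|^2-\big(M\|u\|+cK\|u\|^{5/3}\big)\|\nabla u\|.
\ee
Moreover $\|\nabla\phi_\zeta\|=U(\phi_\zeta)=\zeta$, $D(\phi_\zeta^2)=\frac5{16}\zeta$ and $\int\phi_\zeta^{8/3}\,dx=\frac{27}{64}\pi^{-1/3}\zeta>0.288\,\zeta$. Testing with $\sqrt\alpha\,\phi_\zeta$ and optimizing in $\zeta$, we get
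\be\label{trial}
I(\alpha)\le\min_{\zeta>0}\E(\sqrt\alpha\,\phi_\zeta)\le-\frac\alpha2\Big(1-\frac5{16}\alpha+0.288\,c\,\alpha^{1/3}\Big)^2\qquad\forall\alpha\in[0,1].
\ee

We consider three instances of the model \eqref{KS}, and to each of them we associate a value of $c$:
\be\label{cases}
\begin{cases}
\hbox{hydrogen in LDA:}&Z=1,\quad c=c_D,\\
\hbox{hydrogen in LSDA:}&Z=1,\quad c=c_S,\\
\hbox{helium in LDA:}&Z=2,\quad c=2^{-2/3}c_D=0.465\ldots
\end{cases}
\ee
Given $\gamma$, define $u$ by $\sqrt{\rho_\gamma}(x)=Z^2u(Zx)$, so that $\|u\|^2=\Tr\gamma/Z$. The Hoffmann-Ostenhof inequality $\Tr(-\Delta\gamma)\ge\|\nabla\sqrt{\rho_\gamma}\|^2$ of \cite{ho77} and the bound $\rho_+^{4/3}+\rho_-^{4/3}\le\rho_\gamma^{4/3}$ give
\be\label{reduc}
E_\bR(\gamma)\ge Z^3\,\E_{Z\bR}(u)+\sum_{j<k}\frac{Z^2}{|R_j-R_k|}\,.
\ee
Conversely, every $u\ge0$ in $H^1$ with $\|u\|\le1$ comes from some $\gamma$ for which \eqref{reduc} is an equality. Indeed, it is enough to give the occupation number $\|u\|^2$ to the normalized orbital proportional to $u(Z\,\cdot)$, with spin up if $Z=1$ and with both spins if $Z=2$. In particular
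\be\label{eI}
e(\alpha)\ge Z^3I(\alpha/Z)\quad\forall\alpha\ge0,\qquad\hbox{with equality if }\alpha\le Z.
\ee

The Euler-Lagrange equation of $\E$ at fixed mass is, for $u\ge0$,
\be\label{EL}
-\frac12\Delta u-\frac{u}{|x|}+\Big(u^2*\frac1{|x|}\Big)u-\frac43c\,u^{5/3}=\mu u.
\ee

\begin{lemm}\label{virial}
Let $u\in H^1$ be a nonnegative solution of \eqref{EL} which minimizes $\E$ among its dilations $t^{3/2}u(t\,\cdot)$, $t>0$. Then
$$\E(u)=-\frac12\|\nabla u\|^2,\qquad\mu\|u\|^2=-\frac32\|\nabla u\|^2+U(u)+\frac23X(u).$$
\end{lemm}

\begin{proof}
Differentiating at $t=1$ gives $D(u^2)=U(u)+X(u)-\|\nabla u\|^2$. We insert this in the definition of $\E$ and in the identity $\mu\|u\|^2=\frac12\|\nabla u\|^2-U(u)+2D(u^2)-\frac43X(u)$, which is \eqref{EL} tested with $u$.
\end{proof}

For $M\ge2$ we write $L(\bR)=\min_{j\ne k}|R_j-R_k|$.

\begin{lemm}[Localization]\label{local}
Let $u\ge0$ with $\|u\|_{H^1}\le B$, and let $L=L(\bR)\ge16$. There are nonnegative $u_1,\dots,u_M\in H^1$ such that
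$$u^2=\sum_{k=1}^Mu_k^2(\cdot-R_k),\qquad\E_\bR(u)\ge\sum_{k=1}^M\E(u_k)-\frac CL\,,$$
where $C$ only depends on $B$, $M$ and $c$.
\end{lemm}

\begin{proof}
The sets $S_r=\bigcup_k\{r<|x-R_k|<r+1\}$, with $r$ an integer in $[L/4,L/2-1]$, are disjoint and there are at least $L/8$ of them. Hence one of them satisfies
$$\int_{S_r}(u^2+u^{8/3})\,dx\le C/L.$$
For $k\ge2$ let $\theta_k=\frac\pi2\min\{1,(r+1-|x-R_k|)_+\}$ and $\chi_k=\sin\theta_k$, and let $\chi_1=\cos(\theta_2+\dots+\theta_M)$. Then $\sum_k\chi_k^2=1$ and $\sum_k|\nabla\chi_k|^2\le\frac{\pi^2}41_{S_r}$, while outside $S_r$ each $\chi_k$ takes only the values $0$ and $1$. We set $u_k=(\chi_ku)(\cdot+R_k)$.

The kinetic and exchange terms of $u$ differ from the sums of those of the $u_k$ by at most $C/L$. We also have $D(u^2)\ge\sum_kD(u_k^2)$. Finally, $|x-R_j|\ge L/4$ on the support of $\chi_k$ when $j\ne k$, so the attraction of $\chi_k^2u^2$ by the other nuclei is at most $C/L$.
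\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The neutral case}\label{sneutral}

\subsection{A single atom}
We first construct a radial candidate. Then we compare it with all functions, of any mass and with no symmetry.

\begin{lemm}\label{radial}
For every $c>0$ there is a radial solution $u_0\ge0$ of \eqref{EL}, with $\|u_0\|=1$ and $\mu<0$, such that $p=\|\nabla u_0\|$ satisfies
\be\label{pmu}
p\ge p_c:=\frac{11}{16}+0.288\,c,\qquad\mu\le-\frac32p^2+U(u_0)+0.205\,c\,p.
\ee
\end{lemm}

\begin{proof}
We minimize $\E$ among radial functions with $\|u\|\le1$. Minimizing sequences are bounded in $H^1$ by \eqref{coerc}. The term $U$ is weakly continuous, and so is $X$ on radial functions, by the compact embedding of \cite{str77}. The two other terms are weakly lower semicontinuous. Hence there is a minimizer $u_0\ge0$, and $\E(u_0)\le-p_c^2/2$ by \eqref{trial}. In particular $u_0\ne0$, and $u_0$ solves \eqref{EL} for some $\mu$.

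Lemma \ref{virial} gives $p\ge p_c$. Since $\frac23K<0.205$, it also gives
$$\mu\|u_0\|^2\le-\frac32p^2+U(u_0)+0.205\,c\,p\le p\Big(-\frac32p_c+1+0.205\,c\Big)<0.$$
The derivative of $t\mapsto\E(tu_0)$ at $t=1$ is $2\mu\|u_0\|^2<0$, so that necessarily $\|u_0\|=1$.
\end{proof}

\begin{theo}\label{atom}
Let $1/4\le c\le1$, and let $u_0$ and $\mu$ be as in Lemma \ref{radial}. For every nonnegative $u\in H^1$ we have
\be\label{main}
\E(u)\ge\E(u_0)+\mu\big(\|u\|^2-1\big)+\frac1{250}\|u-u_0\|^2.
\ee
In particular $u_0$ is the unique nonnegative minimizer for $I(1)$, and
\be\label{line}
I(\alpha)\ge I(1)+\mu(\alpha-1)+\frac1{250}\big(\sqrt\alpha-1\big)^2\qquad\forall\alpha\ge0.
\ee
\end{theo}

\begin{proof}
We introduce the operators
$$H_0=-\frac12\Delta-\frac1{|x|}+u_0^2*\frac1{|x|},\qquad H=H_0-\frac43c\,u_0^{2/3}.$$
The potential of $H$ lies in $L^{3/2}+L^\infty$ and vanishes at infinity, and $H$ has the negative eigenvalue $\mu$. Hence $H$ has a strictly positive ground state (see Chapter 11 of \cite{ll01}). This ground state is not orthogonal to $u_0$, and therefore $H\ge\mu$.

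Let $w=u-u_0$ and $\delta=\E(u)-\E(u_0)-\mu(\|u\|^2-1)$. Expanding the Hartree term and using $(H-\mu)u_0=0$, we obtain the identity
$$\delta=\langle w,(H-\mu)w\rangle+D(u^2-u_0^2)-c\int\Big(u^{8/3}-u_0^{8/3}-\frac43u_0^{2/3}(u^2-u_0^2)\Big)dx.$$
The first term is nonnegative and we only keep one half of it, namely
$$\frac12\langle w,(H_0-\mu)w\rangle-\frac23c\int u_0^{2/3}w^2\,dx.$$
By Lemma \ref{elem} this leads to
$$\delta\ge\frac12\langle w,(H_0-\mu)w\rangle+D(u^2-u_0^2)-c\int(u+u_0)^{2/3}w^2\,dx.$$
Let $0<a<1/2$. Lemma \ref{absorb}, with $\beta=c$ and with $a/2$ in place of $a$, gives
\be\label{twodelta}
2\delta\ge\langle w,(H_0+a\Delta)w\rangle-\Big(\mu+\frac{2c^3}{27\pi a}\Big)\|w\|^2.
\ee

We now bound $H_0+a\Delta$ from below. Its potential is radial, so it is enough to consider radial functions $v$ with $\|v\|=1$. Set $q=\|\nabla v\|$. We use Lemma \ref{screen} and then the inequality $\sqrt y\le ky+\frac1{4k}$ with $k=\frac12-a$:
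\[\begin{split}
\langle v,(H_0+a\Delta)v\rangle&=\Big(\frac12-a\Big)q^2-U(v)+2D(u_0^2,v^2)\\
&\ge\Big(\frac12-a\Big)q^2+U(u_0)-\sqrt{p^2+q^2}\\
&\ge U(u_0)-\Big(\frac12-a\Big)p^2-\frac1{2(1-2a)}\,.
\end{split}\]
We insert this bound and the second inequality of \eqref{pmu} in \eqref{twodelta}. The unknown quantity $U(u_0)$ cancels, and we find $2\delta\ge\Lambda\|w\|^2$ with
$$\Lambda=(1+a)p^2-0.205\,c\,p-\frac1{2(1-2a)}-\frac{2c^3}{27\pi a}\,.$$
This expression is increasing in $p$ for $p\ge p_c$, so we may replace $p$ by $p_c$. We choose $a=c/7$. For $c\le1$ we have
\[\begin{split}
(1+a)p_c^2&\ge0.4726+0.4635\,c+0.1395\,c^2,\\
0.205\,c\,p_c&\le0.1410\,c+0.0591\,c^2,\\
\frac1{2(1-2a)}=\frac12+a+\frac{2a^2}{1-2a}&\le0.5+0.1429\,c+0.0572\,c^2,\\
\frac{2c^3}{27\pi a}&\le0.1651\,c^2,
\end{split}\]
and therefore
$$\Lambda\ge-0.0274+0.1796\,c-0.1419\,c^2.$$
The right hand side is concave in $c$ and exceeds $0.008$ at $c=1/4$ and at $c=1$. This proves \eqref{main}. The last assertions follow because $\E(u)=\E(|u|)$ and $\|u-u_0\|\ge\big|\|u\|-1\big|$.
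\end{proof}

The three values of $c$ in \eqref{cases} belong to $[1/4,1]$. In particular \eqref{support} follows from \eqref{eI} and \eqref{line}.

\subsection{Dissociation for $M\ge2$}
In the statements below $\bR^n$ is a sequence of configurations with $L(\bR^n)\to\infty$. We say that a sequence $\gamma_n$ with $\Tr\gamma_n=N$ is {\it almost minimizing} if $E_{\bR^n}(\gamma_n)-E_{\bR^n}(N)\to0$.

\begin{theo}\label{neutral}
Consider any of the three cases in \eqref{cases}, and let $M\ge2$. If $\alpha_1,\dots,\alpha_M\ge0$ have sum $MZ$ and are not all equal to $Z$, then
\be\label{strict}
e(\alpha_1)+\dots+e(\alpha_M)>M\,e(Z).
\ee
Moreover $E_{\bR^n}(MZ)\to M\,e(Z)$, and every almost minimizing sequence with $N=MZ$ satisfies
$$\Big\|\rho_{\gamma_n}-\sum_{k=1}^M\rho_0(\cdot-R^n_k)\Big\|_{L^1}\to0,$$
where $\rho_0(x)=Z^4u_0^2(Zx)$ is the density of the neutral atom.
\end{theo}

\begin{proof}
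Inequality \eqref{strict} follows from \eqref{eI} by summing \eqref{line} at the points $\alpha_k/Z$, since the linear terms cancel.

Let $\varphi\in C_c^\infty(\R^3)$ with $\|\varphi\|=1$. For large $n$ the orbitals $\varphi(\cdot-R_k^n)$ have disjoint supports, and we may occupy each of them with one spin up electron if $Z=1$, or with two electrons if $Z=2$. The interactions between different atoms tend to $0$. Taking the infimum over $\varphi$, we obtain
\be\label{upper}
\limsup_nE_{\bR^n}(MZ)\le MZ^3I(1)=M\,e(Z).
\ee

Let now $\gamma_n$ be almost minimizing and let $u_n$ be associated with it as in \eqref{reduc}. Then $\|u_n\|^2=M$, and $u_n$ is bounded in $H^1$ by \eqref{coerc} and \eqref{upper}. Lemma \ref{local}, applied with the configuration $Z\bR^n$, provides functions $u_{k,n}$ with $\sum_k\|u_{k,n}\|^2=M$. By \eqref{reduc} and \eqref{main},
$$Z^{-3}E_{\bR^n}(\gamma_n)\ge\sum_{k=1}^M\E(u_{k,n})-o(1)\ge M\,I(1)+\frac1{250}\sum_{k=1}^M\|u_{k,n}-u_0\|^2-o(1).$$
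Together with \eqref{upper}, this proves the convergence of the energy and shows that $u_{k,n}\to u_0$ in $L^2$. Hence $u_{k,n}^2\to u_0^2$ in $L^1$, which gives the convergence of the densities.
\end{proof}

\begin{rema}
For hydrogen, the constraint $0\le\gamma\le1$ was only used to know that singly occupied orbitals are admissible. The result is therefore the same if the spin is omitted from the LDA model.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ionized case}\label{sion}

Throughout this section $Z=1$ and $c=c_S$, so that $c^3=81/(32\pi)$ and $cK<0.286$.

\subsection{Dissociation of $H_2^+$}
Half an electron screens the nucleus too little for the estimates in the proof of Theorem \ref{atom}. We compare instead the two fragments with each other. Both solve \eqref{EL}, and this improves the constants.

\begin{lemm}\label{twosol}
Let $u\ne\tilde u$ be nonnegative $H^1$ solutions of \eqref{EL} with the same $\mu$. Let $v=(u-\tilde u)/\|u-\tilde u\|$ and $q=\|\nabla v\|$. Then
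$$\mu\ge\frac12q^2-0.229\,q-U(v)+D(u^2+\tilde u^2,v^2).$$
\end{lemm}

\begin{proof}
Let $w=u-\tilde u$, and let $V,\tilde V$ be the Coulomb potentials of $u^2,\tilde u^2$. We subtract the two equations and test with $w$. Since
$$Vu-\tilde V\tilde u=\tfrac12(V+\tilde V)w+\tfrac12(V-\tilde V)(u+\tilde u),$$
we find
$$\mu\|w\|^2=\frac12\|\nabla w\|^2-U(w)+D(u^2+\tilde u^2,w^2)+D(u^2-\tilde u^2)-\frac43c\int(u^{5/3}-\tilde u^{5/3})w\,dx.$$
By the concavity of $t\mapsto t^{2/3}$,
$$(u^{5/3}-\tilde u^{5/3})w=\frac53\,w^2\int_0^1(\tilde u+\tau w)^{2/3}\,d\tau\le\frac53\Big(\frac{u+\tilde u}2\Big)^{2/3}w^2.$$
We apply Lemma \ref{absorb} with $\beta=\frac{20}9\,2^{-2/3}c$, that is $\beta^3=125/(18\pi)$, and we optimize in $a$. The sum of the last two terms in the identity above is then at least
$$-\frac1\pi\sqrt{\frac{125}{243}}\;\|\nabla w\|\,\|w\|\ge-0.229\,\|\nabla w\|\,\|w\|.$$
Dividing by $\|w\|^2$ gives the result.
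\end{proof}

We study the limit problem
\be\label{pair}
J=\inf\big\{\E(u_1)+\E(u_2)\ :\ u_1,u_2\in H^1,\ u_1,u_2\ge0,\ \|u_1\|^2+\|u_2\|^2=1\big\}.
\ee

\begin{prop}\label{half}
There is a unique nonnegative minimizer $u_*$ for $I(1/2)$, and it is radial. We have $J=2I(1/2)$, and every minimizing sequence for \eqref{pair} converges to $(u_*,u_*)$ in $L^2\times L^2$.
\end{prop}

\begin{proof}
{\it Step 1: no mass escapes to infinity.}
A minimizing sequence $(u_{1,n},u_{2,n})$ is bounded in $H^1$. Up to a subsequence it converges weakly and almost everywhere to some $(u_1,u_2)$. Set $\alpha_i=\|u_i\|^2$, $m=1-\alpha_1-\alpha_2$ and $r_{i,n}=u_{i,n}-u_i$, so that $\|r_{1,n}\|^2+\|r_{2,n}\|^2\to m$. We may assume $\alpha_1\le\alpha_2$.

The term $U$ is weakly continuous and the Hartree term is lower semicontinuous. By the Brezis-Lieb lemma (Theorem 1.9 of \cite{ll01}) and Lemma \ref{GN},
$$\E(u_{i,n})\ge\E(u_i)+\frac12\|\nabla r_{i,n}\|^2-X(r_{i,n})-o(1)\ge\E(u_i)-\frac{(cK)^2}2\|r_{i,n}\|^{10/3}-o(1).$$
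Hence $J\ge\E(u_1)+\E(u_2)-m/20$.

On the other hand, the pair $\big(\sqrt{u_1^2+m\phi_\zeta^2},\,u_2\big)$ is admissible. The potential of $\phi_\zeta^2$ is at most $\zeta$, and adding mass increases $X$. Therefore
$$J\le\E(u_1)+\E(u_2)+m\Big[\frac{\zeta^2}2-\zeta\Big(1-\alpha_1-\frac5{16}m\Big)\Big].$$
Since $\alpha_1\le(1-m)/2$, for $\zeta=1/2$ the square bracket is at most $-1/8$. It follows that $m=0$. Thus the convergence is strong in $L^2$ and $(u_1,u_2)$ is a minimizer.

In the next three steps we show that every minimizer $(u_1,u_2)$ satisfies $u_1=u_2$. We keep the notation $\alpha_1\le\alpha_2$ for the masses.

\smallskip
{\it Step 2: $u_1$ and $u_2$ are radial.}
As there is only one constraint in \eqref{pair}, both functions solve \eqref{EL} with the same $\mu$. Set
$$p^2=\|\nabla u_1\|^2+\|\nabla u_2\|^2,\qquad\overline U=U(u_1)+U(u_2),\qquad\overline X=X(u_1)+X(u_2).$$
Lemma \ref{virial} applies to each $u_i$. It gives $p^2=-2J\ge-4I(1/2)$, and with \eqref{trial} we obtain
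\be\label{pmu2}
p\ge\frac{27}{32}+0.288\,c_D>1.056,\qquad\mu=-\frac32p^2+\overline U+\frac23\overline X.
\ee
By \eqref{hyd}, Lemma \ref{GN} and the Cauchy-Schwarz inequality,
\be\label{UX}
\overline U\le p,\qquad\overline X\le0.286\,\big(\alpha_1^{5/3}+\alpha_2^{5/3}\big)^{1/2}p.
\ee
In particular $\mu\le-p\,(\frac32p-1.191)<-0.4$.

Suppose that $u_i$ differs from its reflection with respect to some plane through the origin. We apply Lemma \ref{twosol} to these two solutions. The function $v$ is odd, so \eqref{hydodd} yields $\mu\ge\frac12q^2-0.729\,q>-0.27$, a contradiction.

\smallskip
{\it Step 3: $\alpha_1>1/5$.}
Let $u$ be radial with $\|u\|=1$. Lemma \ref{screen} with $v=u$ gives $U(u)-D(u^2)\le\|\nabla u\|/\sqrt2$. For $0\le\alpha\le1$ we combine this with \eqref{hyd} and get
$$U(u)-\alpha D(u^2)\le\Big(1-\alpha+\frac\alpha{\sqrt2}\Big)\|\nabla u\|\le(1-0.292\,\alpha)\|\nabla u\|.$$
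Using Lemma \ref{GN} and minimizing over the value of $\|\nabla u\|$, we find
\be\label{lowrad}
\E(\sqrt\alpha\,u)\ge-\frac\alpha2\,z(\alpha)^2,\qquad z(\alpha)=1-0.292\,\alpha+0.286\,\alpha^{1/3}.
\ee
The function $z$ is concave. Its maximum is attained at $\alpha=(0.286/0.876)^{3/2}<1/5$ and is less than $1.11$. Moreover $z(\alpha)\le z(4/5)<1.032$ for $\alpha\ge4/5$. If we had $\alpha_1\le1/5$, it would follow that
$$p^2=-2J\le\alpha_1z(\alpha_1)^2+\alpha_2z(\alpha_2)^2\le\frac15(1.11)^2+\frac45(1.032)^2<1.1,$$
against \eqref{pmu2}. Hence $\alpha_1>1/5$. By convexity
$$\alpha_1^{5/3}+\alpha_2^{5/3}\le(1/5)^{5/3}+(4/5)^{5/3}<0.76,$$
and \eqref{UX} gives $\overline X\le p/4$.

\smallskip
{\it Step 4: $u_1=u_2$.}
Otherwise we apply Lemma \ref{twosol} to $u_1$ and $u_2$. The function $v$ is now radial. So is $u=\sqrt{u_1^2+u_2^2}$, which satisfies $\|u\|=1$, $\|\nabla u\|\le p$ and $U(u)=\overline U$. By \eqref{pmu2}, Step 3 and Lemma \ref{screen},
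$$-\frac32p^2+\overline U+\frac p6\ge\mu\ge\frac12q^2-0.229\,q-U(v)+\frac12\Big(\overline U+U(v)-\sqrt{p^2+q^2}\Big).$$
Using $\overline U\le p$, $U(v)\le q$ and $\sqrt y\le\frac y3+\frac34$, we deduce
$$\frac43p^2-\frac23p\le\frac38+0.729\,q-\frac13q^2\le\frac38+\frac34(0.729)^2<0.774.$$
But the left hand side exceeds $0.782$ when $p>1.056$. This contradiction proves that $u_1=u_2$.

\smallskip
It follows that $J=2I(1/2)$ and that $u_*=u_1$ is a radial minimizer for $I(1/2)$. If $\tilde u$ is any nonnegative minimizer for $I(1/2)$, then $(u_*,\tilde u)$ minimizes \eqref{pair}, so $\tilde u=u_*$. By Step 1, every minimizing sequence converges to $(u_*,u_*)$.
\end{proof}

\begin{theo}\label{ion}
For hydrogen in LSDA we have
$$e(\alpha)+e(1-\alpha)>2e(1/2)\qquad\forall\alpha\in[0,1]\setminus\{1/2\}.$$
For $M=2$ we have $E_{\bR^n}(1)\to2e(1/2)$, and every almost minimizing sequence with $N=1$ satisfies
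$$\big\|\rho_{\gamma_n}-u_*^2(\cdot-R_1^n)-u_*^2(\cdot-R_2^n)\big\|_{L^1}\to0.$$
\end{theo}

\begin{proof}
By \eqref{eI} we have $e=I$ on $[0,1]$, so $e(\alpha)+e(1-\alpha)\ge J=2e(1/2)$. In case of equality there is a minimizing sequence for \eqref{pair} with masses $\alpha$ and $1-\alpha$, and Proposition \ref{half} forces $\alpha=1/2$.

Let $\varphi\in C_c^\infty(\R^3)$ with $\|\varphi\|^2=1/2$. We put one spin up electron in the orbital $\varphi(\cdot-R_1^n)+\varphi(\cdot-R_2^n)$, which is normalized for large $n$. Taking the infimum over $\varphi$ gives $\limsup_nE_{\bR^n}(1)\le J$.

If $\gamma_n$ is almost minimizing, then $\sqrt{\rho_{\gamma_n}}$ is bounded in $H^1$. By \eqref{reduc} and Lemma \ref{local} there are admissible pairs $(u_{1,n},u_{2,n})$ for \eqref{pair} such that
$$\rho_{\gamma_n}=u_{1,n}^2(\cdot-R_1^n)+u_{2,n}^2(\cdot-R_2^n),\qquad E_{\bR^n}(\gamma_n)\ge\E(u_{1,n})+\E(u_{2,n})-o(1).$$
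Hence $E_{\bR^n}(1)\to J$ and these pairs form a minimizing sequence. We conclude by Proposition \ref{half}.
\end{proof}

\begin{rema}
The estimates above also bound the size of the delocalization error. The minimizer for $I(1)$ is radial by Theorem \ref{atom}, so \eqref{lowrad} gives $e(1)>-0.495$, while \eqref{trial} gives $2e(1/2)<-0.557$. In LSDA the dissociated ion thus lies more than $0.06$ Hartree below a hydrogen atom and a distant proton. In the exact theory the two energies coincide.
\end{rema}

\subsection{Open questions}
The reduction \eqref{reduc} is exact only for atoms with a single occupied spatial orbital. For this reason we do not identify the minimizer in \eqref{BG} when $Z\ge3$, where a substitute for Lemma \ref{screen} with several shells seems to be needed. It would also be interesting to add a local correlation term to \eqref{KS}, which destroys the homogeneity used in Lemma \ref{virial}, and to decide whether the ground state density of $H_2$ in LDA is symmetric at every finite bond length.

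%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
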